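\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
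\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\title{Moduli spaces of representations for tame weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 14D20}
\keywords{binary forms, $E$-tame algebras, moduli spaces, projective presentations, tame weights}

\begin{abstract}
We determine which projective varieties are moduli spaces of semistable representations of an arbitrary finite-dimensional algebra with respect to a tame weight. They are the varieties of tuples of binary forms whose root multiplicities satisfy a system of linear lower bounds with non-negative coefficients. Any finitely presented group can be the fundamental group of such a space. When all weights of the algebra are tame, as happens for tame algebras and for many wild ones, we show that the connected components of its complex moduli spaces are simply connected, and we compute their cohomology.
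\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $K$ of any characteristic. Algebras are basic and finite-dimensional. Varieties are reduced, but need not be irreducible or connected.

King \cite{K} attached a projective moduli space $\M(A,\dd)^{ss}_\theta$ to an algebra $A$, a dimension vector $\dd$ and a weight $\theta$. Every projective variety arises in this way \cite{Hil,HZ}, so a structure theorem requires some hypothesis.

Carroll, Chindris, Kinser and Weyman \cite{CCKW} proved that, for $A$ special biserial and $K$ of characteristic zero, each irreducible component of $\M(A,\dd)^{ss}_\theta$ is a product of projective spaces. Their proof rests on the decomposition theorem of \cite{CK}. The same conclusion is due to Bobi\'nski \cite{Bob} for tame quasi-tilted algebras, and to Gilbert for clannish algebras \cite{G1} and strongly simply connected algebras of polynomial growth \cite{G2}. A conjecture of Carroll and Chindris \cite{CC} predicts it for all tame algebras. In the setting of \cite{G2} the moduli spaces are smooth, but in general their components meet.

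Here we describe the entire moduli space. We allow the algebra to be wild, and impose a condition only on the weight. A weight $\theta$ is \emph{tame} if two general projective presentations of weight $\theta$ have no extensions, and $A$ is \emph{$E$-tame} if all its weights are tame (Definition \ref{def:tame}). Tame algebras, and so special biserial algebras, are $E$-tame \cite[Theorem 3.8]{PY}. So are many wild algebras (Example \ref{ex:ADE}).

To state the answer, view $\PP^{m_1}\times\dots\times\PP^{m_n}$ as the space of $n$-tuples of non-zero binary forms of degrees $m_1,\dots,m_n$, each taken up to a scalar. For $x\in\PP^1$, let $\mu_{i,x}$ be the multiplicity of $x$ as a root of the $i$-th form. A \emph{multiplicity variety} is a closed subvariety defined by finitely many inequalities
\[
\sum_{i,x}a_{i,x}\,\mu_{i,x}\ \geq\ b,
\]
where $b\in\ZZ$ and the $a_{i,x}$ are non-negative integers, almost all zero.

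\begin{theorem}\label{thm:main}
A non-empty projective variety is isomorphic to $\M(A,\dd)^{ss}_\theta$ for some algebra $A$, dimension vector $\dd$ and tame weight $\theta$ if and only if it is isomorphic to a multiplicity variety.
\end{theorem}

In particular, for a tame weight of any algebra, the irreducible components and all their non-empty intersections are products of projective spaces. Moreover, the moduli space is Zariski locally a union of coordinate subspaces. When the other weights are tame as well, we can say much more.

\begin{theorem}\label{thm:top}
Let $A$ be an $E$-tame algebra and let $\M=\M(A,\dd)^{ss}_\theta$ be any of its moduli spaces.
\begin{enumerate}[(a)]
\item We have $H^k(\M,\OO_\M)=0$ for all $k>0$.
\item Let $K=\CC$. Every connected component of $\M$ is simply connected, and $H^*(\M,\ZZ)$ is free and concentrated in even degrees. Moreover,
\[
\operatorname{rank}H^{2j}(\M,\ZZ)=\sum_{w\in\NN^n,\ |w|=j}\Bigl|\pi_0\Bigl(\M\bigl(A,\dd-\textstyle\sum_iw_i\delta_i\bigr)^{ss}_\theta\Bigr)\Bigr|,
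\]
where $\delta_1,\dots,\delta_n$ are the dimension vectors of the one-dimensional irreducible components of the stable loci $\M(A,\ee)^s_\theta$, $\ee\le\dd$, listed once for each component.
\end{enumerate}
\end{theorem}

The hypothesis cannot be weakened to tameness of $\theta$ alone.

\begin{theorem}\label{thm:univ}
For every finite connected simplicial complex $\Delta$ there is a connected moduli space $\M=\M(A,\dd)^{ss}_\theta$, with $\theta$ tame, such that $H^k(\M,\OO_\M)\simeq H^k(\Delta,K)$ for all $k$ and, if $K=\CC$, such that $\pi_1(\M)\simeq\pi_1(\Delta)$.
\end{theorem}

The proofs use neither a classification of indecomposables nor normality of representation varieties. The key step for Theorem \ref{thm:main} is Proposition \ref{prop:points}: the determinant of an indecomposable summand of a general presentation has at most one zero on the curves of stable representations. These determinants are the coordinates on the moduli space. Theorem \ref{thm:top} comes from a counting condition on the degenerate members of these curves. If it holds, certain binomials define a complete intersection (Proposition \ref{prop:contract}). If it fails, there is a two-parameter family of stable representations for another weight (Proposition \ref{prop:count}).

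Two questions are not settled here. We do not list the multiplicity varieties that occur for $E$-tame algebras, and we do not study nilpotents in the moduli schemes.

\section{Moduli spaces and presentations}
\subsection{Moduli spaces of representations}
Let $A=KQ/I$, and let $\rep(A,\dd)$ be the variety of representations of dimension vector $\dd$, with its $\GL(\dd)$-action. For a weight $\theta\in\ZZ^{Q_0}$ put $\theta(M)=\sum_v\theta(v)\dim M(v)$. A representation $M$ with $\theta(M)=0$ is \emph{semistable} if $\theta(M')\le0$ for all $M'\subseteq M$. It is \emph{stable} if, in addition, $M\ne0$ and the inequality is strict for $0\ne M'\ne M$. The semistable representations form an abelian category whose simple objects are the stable ones. By the \emph{factors} of a semistable representation we mean its composition factors in this category. Their sum, in the free abelian group on the stable representations, is its \emph{class}.

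By \cite{K}, the projective variety $\M(A,\dd)^{ss}_\theta$ is a good quotient of the semistable locus of $\rep(A,\dd)$. Its points are the non-negative combinations of stable representations of total dimension vector $\dd$. We take it to be empty if $\dd$ has a negative entry. It is unchanged when $\theta$ is replaced by a positive multiple. Over the open stable locus $\M(A,\dd)^s_\theta$, the quotient map is a principal $\PGL(\dd)$-bundle.

A \emph{family} over a variety is a vector bundle $F$ with an $\OO$-linear action of $A$; its fibres are written $F_x$. A family of semistable representations of dimension vector $\dd$ induces a morphism to $\M(A,\dd)^{ss}_\theta$.

\subsection{Presentations and semi-invariants}
Given $\theta$, let $P_0$ and $P_1$ be the projective modules without common summands such that $\theta(M)=\dim\Hom_A(P_0,M)-\dim\Hom_A(P_1,M)$ for all $M$. Put $\Hom(\theta)=\Hom_A(P_1,P_0)$. A presentation $f\in\Hom(\theta)$ induces a linear map
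\[
M(f)\colon\Hom_A(P_0,M)\to\Hom_A(P_1,M).
\]
Let $X_f=\Coker f$ and $T_f=\Ker\nu f$, where $\nu$ is the Nakayama functor. Then
\begin{equation}\label{eq:kercoker}
\Ker M(f)=\Hom_A(X_f,M),\qquad (\Coker M(f))^*=\Hom_A(M,T_f).
\end{equation}

We use the following form of the first fundamental theorem for semi-invariants; see \cite{AI}. A representation $M$ is $\theta$-semistable if and only if $M(f)$ is bijective for some $\ell\ge1$ and some $f\in\Hom(\ell\theta)$. By quasi-compactness and passage to direct sums of presentations, one $\ell$ serves for all semistable representations of finitely many given dimension vectors. The function $\det M(f)$ is a semi-invariant of weight $\ell\theta$, so its non-vanishing locus in the moduli space is affine.

\subsection{Tame weights}
The following notions are from \cite{DF,AI}.

\begin{definition}\label{def:tame}
The weight $\theta$ is \emph{tame} if there are $f,f'\in\Hom(\theta)$ with
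\begin{equation}\label{eq:tame}
\Hom(\theta)=\End_A(P_0)f+f'\End_A(P_1).
\end{equation}
The algebra $A$ is \emph{$E$-tame} if all its weights are tame.
\end{definition}

Condition \eqref{eq:tame} says that $X_{f'}(f)$ is surjective, or equivalently that $\Hom_A(X_{f'},T_f)=0$. It is open, so for a tame weight it holds for a general pair in both orders. Positive multiples of tame weights are tame.

\begin{lemma}\label{lem:tame}
Let $\theta$ be tame and let $f\in\Hom(\theta)$ be general.
\begin{enumerate}[(a)]
\item Every morphism from $X_f$ to a semistable representation has semistable image.
\item Every non-zero morphism from a stable representation to $T_f$ is injective.
\item A general element of $\Hom(2\theta)$ is isomorphic to a direct sum of two elements of $\Hom(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $f'$ so that \eqref{eq:tame} holds in both orders. Then $X_f(f')$ is surjective and $T_f(f')$ is injective. Hence $\theta\ge0$ on quotients of $X_f$ and $\theta\le0$ on submodules of $T_f$, which gives (a) and (b). For (c), the map
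\[
\Aut(P_0^2)\times\Aut(P_1^2)\times\Hom(\theta)^2\to\Hom(2\theta),\qquad(g_0,g_1,f_1,f_2)\mapsto g_0(f_1\oplus f_2)g_1,
\]
has surjective differential at $(1,1,f,f')$ by \eqref{eq:tame}, so it is dominant.
\end{proof}

The next count is of the kind used by Schofield \cite{Sch} and by Derksen and Fei \cite{DF}.

\begin{lemma}\label{lem:inc}
Let $W$ be a family over an irreducible variety $Z$, with $\theta(W_z)=0$ and $\dim\End_A(W_z)\ge e$ for all $z$. The pairs $(f,z)\in\Hom(\theta)\times Z$ for which $W_z$ is a quotient of $X_f$ form a constructible set. It is empty or irreducible, and has dimension at most $\dim\Hom(\theta)+\dim Z-e$.
\end{lemma}

\begin{proof}
The pairs $(z,\pi)$ with $\pi\colon P_0\to W_z$ surjective form an open subset of a vector bundle over $Z$. For each of them, $f\mapsto\pi f$ maps $\Hom(\theta)$ onto $\Hom_A(P_1,W_z)$. So the triples $(z,\pi,f)$ with $\pi f=0$, if there are any, form an irreducible variety of dimension $\dim Z+\dim\Hom(\theta)+\theta(W_z)$. It maps onto the set in question, and $\Aut(W_z)$ acts freely on the fibre over $(f,z)$.
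\end{proof}

\section{Multiplicity varieties}
\subsection{Definition}
We now use divisors in place of binary forms. Let $C=C_1\sqcup\dots\sqcup C_n$ be a disjoint union of projective lines. A divisor $D$ on $C$ has a multidegree $\deg D\in\ZZ^n$. The effective divisors of multidegree $m$ form the variety $\prod_i\PP^{m_i}$.

Fix a finite set $\Sigma\subset C$ meeting every line, a finite set $\cS$, and vectors $a_x\in\NN^\cS$ for $x\in\Sigma$. Put $a(D)=\sum_{x\in\Sigma}D(x)a_x$. For $m\in\ZZ^n$ and $b\in\ZZ^\cS$, let
\[
X(m,b)=\{D\ge0\mid\deg D=m,\ a(D)\ge b\},
\]
where vectors are compared coordinatewise. These are the multiplicity varieties of the introduction.

Call a divisor $E$ \emph{admissible} if it is effective, is supported on $\Sigma$, and satisfies $\deg E\le m$ and $a(E)\ge b$. Then $X(m,b)$ is the union, over the finitely many admissible $E$, of the subvarieties
\[
Y_E=\{D\mid \deg D=m,\ D\ge E\}\simeq\prod_i\PP^{m_i-\deg_iE}.
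\]
We have $Y_E\cap Y_{E'}=Y_{\max(E,E')}$. Thus the irreducible components of $X(m,b)$ and their non-empty intersections are products of projective spaces.

\begin{lemma}\label{lem:local}
Let $X=X(m,b)$.
\begin{enumerate}[(a)]
\item The variety $X$ is Zariski locally a union of coordinate subspaces. The Mayer--Vietoris sequence
$0\to\OO_X\to\bigoplus\OO_{Y_E}\to\bigoplus\OO_{Y_E\cap Y_{E'}}\to\cdots$,
formed with reduced intersections, is exact.
\item A map from $X$ to a variety is a morphism if its restriction to each $Y_E$ is one.
\item A disjoint union of two multiplicity varieties is isomorphic to a multiplicity variety.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $D_0\in X$. On each line choose a coordinate $t$ such that $D_0$ avoids $\infty$. An effective divisor $D$ avoiding $\infty$ is given on this line by a monic polynomial $\pi_D$. The partial fraction expansions
\[
\pi_D/\pi_{D_0}=1+\sum_x\sum_{k=1}^{D_0(x)}z_{x,k}\,(t-t(x))^{-k}
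\]
define affine coordinates $z_{x,k}$ centred at $D_0$. The subvariety $Y_E$ contains $D_0$ only if $E\le D_0$, and it is then cut out by the $z_{x,k}$ with $k>D_0(x)-E(x)$. For a union of coordinate subspaces, the Mayer--Vietoris complex splits into one summand for each non-zero monomial. Each summand is the augmented cochain complex of a simplex, so it is exact.

(b) Such a map is continuous, and by (a) it pulls regular functions back to regular functions.

(c) Let $X$ and $X'$ be non-empty, defined on disjoint sets of lines, and pick $D_0\in X$ and $D_0'\in X'$. Add a new line with degree $1$ and two points $0,\infty$ on it. Keep the inequalities of $X$ and $X'$, and add
\[
D(0)+D(\infty)\ge1,\qquad D(x)+D_0(x)D(0)\ge D_0(x),\qquad D(x')+D_0'(x')D(\infty)\ge D_0'(x')
\]
for $x$ in the support of $D_0$ and $x'$ in that of $D_0'$. The resulting variety is the disjoint union of $X\times\{D_0'\}\times\{0\}$ and $\{D_0\}\times X'\times\{\infty\}$.
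\end{proof}

\subsection{Cohomology}
Let $\cN(m,b)$ be the nerve of the cover by the $Y_E$. Its simplices are the sets of admissible divisors whose maximum has multidegree at most $m$. Let $\Omega_E$ be the convex polytope of real divisors $D\ge E$ of multidegree $m$ supported on $\Sigma$. Let $\Omega(m,b)$ be the union of the $\Omega_E$ for admissible $E$. This cover has the same nerve, so $\Omega(m,b)$ is homotopy equivalent to $\cN(m,b)$.

Part (a) of the next lemma parallels a known computation for stable toric varieties \cite{Al}.

\begin{lemma}\label{lem:nerve}
Let $X=X(m,b)$.
\begin{enumerate}[(a)]
\item We have $H^k(X,\OO_X)\simeq H^k(\cN(m,b),K)$ for all $k$.
\item Let $K=\CC$. The connected components of $X$ and $\cN(m,b)$ correspond, and have the same fundamental groups. There is a spectral sequence converging to $H^*(X,\ZZ)$ whose odd rows vanish and with
\[
E_2^{k,2j}=\bigoplus_{w\in\NN^n,\ |w|=j}H^k(\cN(m-w,b),\ZZ).
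\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem:local}(a), as $H^*(Y,\OO_Y)=K$ for a product $Y$ of projective spaces. These products are simply connected, so the first claim of (b) follows from the nerve theorem for homotopy groups \cite{Bj}.

Let $\xi_1,\dots,\xi_n$ be the hyperplane classes of $\prod_i\PP^{m_i}$. The monomial $\xi^w$ is non-zero on $Y_E$ exactly when $\deg E\le m-w$, and the non-zero monomials form a basis of $H^*(Y_E,\ZZ)$. So the first page of the Mayer--Vietoris spectral sequence is the direct sum, over $w$, of the cochain complexes of the $\cN(m-w,b)$.
\end{proof}

For $\cS'\subseteq\cS$, let $r_i(\cS')$ be the number of $x\in\Sigma\cap C_i$ such that $a_x$ has a non-zero coordinate in $\cS'$. Consider the condition
\begin{equation}\tag{$*$}\label{eq:star}
\sum_{i=1}^n\max(r_i(\cS')-1,\,0)\le|\cS'|\qquad\text{for all }\cS'\subseteq\cS.
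\end{equation}
It is modelled on the criteria of Fischer and Shapiro \cite{FS} for binomial complete intersections.

\begin{prop}\label{prop:contract}
If \eqref{eq:star} holds, then for all $m$ and $b$ every connected component of $\cN(m,b)$ is contractible.
\end{prop}

\begin{proof}
We first show that $H_1(\cN(m,b),\CC)=0$. Grade $R_0=\CC[u_x\mid x\in\Sigma]$ by $\deg u^E=\deg E$. Choose a point $x_i\in\Sigma\cap C_i$ on each line. Let $\mathbf z$ be the regular sequence formed by the $|\Sigma|-n$ elements $u_x-u_{x_i}$, where $x\in\Sigma\cap C_i$ and $x\neq x_i$. The ring $R_0/(\mathbf z)$ is one-dimensional in each degree of $\NN^n$.

Let $I_b\subseteq R_0$ be the ideal spanned by the $u^E$ with $a(E)\ge b$. Take its Taylor resolution on a finite set of monomial generators that includes all admissible $u^E$. Tensoring with $R_0/(\mathbf z)$ and taking the part of degree $m$ gives the chain complex of $\cN(m,b)$. Hence
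\[
H_1(\cN(m,b),\CC)=\operatorname{Tor}_1^{R_0}(I_b,R_0/(\mathbf z))_m.
\]

Make $R=\CC[v_x,y_s\mid x\in\Sigma,\ s\in\cS]$ an $R_0$-algebra by $u_x\mapsto v_xy^{a_x}$. The map $u^E\mapsto v^Ey^{a(E)-b}$ identifies $I_b$ with a direct summand of the $R_0$-module $R$. It therefore suffices to show that $\mathbf z$ has no higher Koszul homology on $R$. Since $R$ is Cohen--Macaulay, this holds if the zero set of $\mathbf z$ in $\operatorname{Spec}R$ has dimension at most $|\cS|+n$.

On this zero set, the monomials $v_xy^{a_x}$ belonging to one line all have the same value. Fix $y$, and let $\cS'$ be the set of its vanishing coordinates. If $r_i(\cS')=0$, the solutions $(v_x)_{x\in\Sigma\cap C_i}$ form a space of dimension $1$. Otherwise the common value is zero, and they form a space of dimension $r_i(\cS')$. So the stratum given by $\cS'$ has dimension
\[
|\cS|-|\cS'|+n+\sum_i\max(r_i(\cS')-1,0).
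\]
By \eqref{eq:star} this is at most $|\cS|+n$, as required.

We now prove the proposition by induction on $|\Sigma|$. If each line contains a single point of $\Sigma$, then $\Omega=\Omega(m,b)$ is empty or a point. Otherwise choose $x\in\Sigma\cap C_i$ with $\Sigma\cap C_i\ne\{x\}$. Condition \eqref{eq:star} still holds for $\Sigma\setminus\{x\}$, and we write $\Omega'$ for the corresponding spaces. For $0\le j\le m_i$ put
\[
U_j=\{D\in\Omega\mid |D(x)-j|\le\tfrac12\}.
\]

Write an admissible divisor as $E=E(x)x+E'$. On $\Omega_E$, the coordinate $D(x)$ ranges over the interval $[E(x),m_i-\deg_iE']$, whose endpoints are integers. Let $\epsilon_i\in\ZZ^n$ be the $i$-th unit vector. Then $\Omega_E$ meets $U_j$ if and only if $E(x)\le j$ and $\deg E'\le m-j\epsilon_i$. It meets $U_j\cap U_{j+1}$ if and only if $E(x)\le j$ and $\deg E'\le m-(j+1)\epsilon_i$. Non-empty intersections of the $\Omega_E$ are again of the form $\Omega_E$. Comparing nerves, we obtain homotopy equivalences
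\[
U_j\simeq\Omega'(m-j\epsilon_i,\,b-ja_x),\qquad U_j\cap U_{j+1}\simeq\Omega'(m-(j+1)\epsilon_i,\,b-ja_x).
\]

By induction, all these polyhedra have contractible components. Only consecutive $U_j$ meet, so $\Omega$ is homotopy equivalent to a graph. Its first homology vanishes, so the graph is a forest.
\end{proof}

\section{Curves of stable representations and proofs of the main results}
\subsection{Presentations with a single zero}
A \emph{$\theta$-curve} is an irreducible closed curve in some $\M(A,\ee)^{ss}_\theta$ that meets the stable locus. The proof of the next lemma adapts Langton's argument \cite{La}.

\begin{lemma}\label{lem:family}
The normalization map of a $\theta$-curve is induced by a family of semistable representations.
\end{lemma}

\begin{proof}
By Tsen's theorem, the principal $\PGL(\ee)$-bundle is trivial over the generic point of the curve. This gives the family over a dense open subset of the normalization. Let $G$ be its generic fibre, and choose $f\in\Hom(\ell\theta)$ with $G(f)$ bijective.

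At each remaining point $x$ there are $A$-invariant $\OO_x$-lattices in $G$, because $A$ is finite-dimensional. Choose one, $L$, for which $\Coker L(f)$ has minimal length. Suppose that $L/\mm_xL$ is not semistable. Then it has a quotient $L/L'$ with $\theta(L/L')<0$. By the snake lemma,
\[
\operatorname{length}\Coker L'(f)=\operatorname{length}\Coker L(f)+\ell\,\theta(L/L'),
\]
which contradicts minimality. These lattices extend the family.
\end{proof}

Take finitely many distinct $\theta$-curves. Let $C=C_1\sqcup\dots\sqcup C_n$ be the disjoint union of their normalizations, and let $F$ be a family on $C$ as in Lemma \ref{lem:family}. Call $x\in C$ \emph{ordinary} if $F_x$ is stable, $F_x$ is not a factor of $F_y$ for any $y\ne x$, and the self-extension $F/\mm_x^2F$ of $F_x$ does not split.

All but finitely many points are ordinary. Indeed, the curves are distinct, their normalization maps are birational, and only finitely many fibres fail to be stable. If the extension splits, then the map to the moduli space has zero differential at $x$, and this happens at only finitely many points.

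\begin{prop}\label{prop:points}
Let $\theta$ be tame and let $\cS$ be a finite set of stable representations. For each $i$ there are a weight $\eta_i$, an infinite set $\Pi_i\subseteq C_i$, and presentations $f_p\in\Hom(\eta_i)$ for $p\in\Pi_i$, such that:
\begin{enumerate}[(a)]
\item $F(f_p)$ is a map between vector bundles of equal rank on $C$, and the divisor of its determinant is the single point $p$;
\item $S(f_p)$ is bijective for all $S\in\cS$;
\item $F_p$ embeds in $T_{f_p}$.
\end{enumerate}
\end{prop}

\begin{proof}
Replace $\theta$ by a multiple, so that for each $M$ among the fibres of $F$ and the members of $\cS$, the map $M(f)$ is bijective for general $f\in\Hom(\theta)$. For any presentation $f$ put
\[
Z(f)=\{x\in C\mid\Hom_A(X_f,F_x)\ne0\}.
\]
If $f$ has weight $\theta$ or $2\theta$, this is the zero set of $\det F(f)$. It meets every $C_i$, since an affine variety contains no complete curve. For general $f$ it avoids any given finite set, so it is finite and consists of ordinary points. From now on, $f$ is a general element of $H=\Hom(2\theta)$.

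\emph{Step 1: the zeros of $\det F(f)$ are simple.} Suppose that $x$ is a multiple zero. By the Smith normal form, either $\Ker F_x(f)$ has dimension at least two, or $(F/\mm_x^2F)(f)$ has a kernel vector that is non-zero modulo $\mm_x$. Accordingly, let $W_x$ be $F_x\oplus F_x$ or $F/\mm_x^2F$. In both cases there is a morphism $X_f\to W_x$ whose image lies in no proper semistable submodule; in the second case this uses that the extension does not split. By Lemma \ref{lem:tame}(a), the morphism is surjective. But $\dim\End_A(W_x)\ge2$, so by Lemma \ref{lem:inc} the $f$ admitting such a surjection lie in a proper closed subset of $H$.

\emph{Step 2: an indecomposable summand of $f$ has at most one zero.} Fix $i$ and $j$, possibly equal. Let $\mathcal I$ be the set of triples $(h,x,y)$ such that $h\in H$, the points $x\in C_i$ and $y\in C_j$ are distinct and ordinary, and $F_x\oplus F_y$ is a quotient of $X_h$. By Lemma \ref{lem:tame}(a), the fibre of $\mathcal I$ over $f$ consists of all pairs of distinct points of $Z(f)$ in $C_i\times C_j$.

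Let $\mathcal I'\subseteq\mathcal I$ be the constructible subset on which there is a decomposition $h\simeq f_1\oplus f_2$ with $f_1,f_2\in\Hom(\theta)$, $x\in Z(f_1)$ and $y\in Z(f_2)$. By Lemma \ref{lem:tame}(c), $f$ is a direct sum of two elements of $\Hom(\theta)$. Their zero sets meet every curve, and are disjoint by Step 1. So $\mathcal I'$ dominates $H$. By Lemma \ref{lem:inc}, $\mathcal I$ is irreducible of dimension at most $\dim H$. Hence $\mathcal I\setminus\mathcal I'$ has dimension less than $\dim H$, and the whole fibre of $\mathcal I$ over $f$ lies in $\mathcal I'$.

Now suppose that $g$ is an indecomposable summand of $f$ and that $x,y\in Z(g)$ are distinct. Write $f\simeq f_1\oplus f_2$ with $x\in Z(f_1)$ and $y\in Z(f_2)$. By the Krull--Schmidt theorem, $g$ is a summand of $f_1$ or of $f_2$. Then $y$ or $x$ is a multiple zero of $\det F(f)$, contrary to Step 1.

\emph{Step 3.} For $p\in Z(f)$, let $f_p$ be an indecomposable summand of $f$ with $p\in Z(f_p)$. Whenever $M(f)$ is bijective, so is $M(f_p)$. This gives (b), and together with Steps 1 and 2 it gives (a). By \eqref{eq:kercoker} there is a non-zero morphism $F_p\to T_{f_p}\subseteq T_f$, so (c) follows from Lemma \ref{lem:tame}(b).

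Since $Z(f)$ can be made to avoid any finite set, infinitely many $p\in C_i$ arise in this way. Summands of elements of $H$ have only finitely many weights, so one weight $\eta_i$ occurs for infinitely many of these $p$.
\end{proof}

\begin{corollary}\label{cor:dim}
If $\theta$ is tame, then every $\theta$-curve is rational, and $\dim\M(A,\ee)^s_\theta\le1$ for all $\ee$.
\end{corollary}

\begin{proof}
For distinct $p,q\in\Pi_i$, the rational function $\det F(f_p)/\det F(f_q)$ has divisor $p-q$. Hence $C_i\simeq\PP^1$.

Suppose that the closure $V$ of a component of a stable locus has dimension $k\ge2$. Choose a finite surjection $V\to\PP^k$, and a smooth plane cubic in $\PP^k$ not contained in the image of the non-stable part of $V$. A component of its preimage that dominates the cubic is a $\theta$-curve. It is not rational, by L\"uroth's theorem, which is a contradiction.
\end{proof}

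\subsection{The structure of the moduli space}\label{sec:structure}
Fix a tame weight $\theta$ and a dimension vector $\dd$, and put $\M=\M(A,\dd)^{ss}_\theta$. By Corollary \ref{cor:dim}, there are finitely many $\theta$-curves of dimension vector at most $\dd$. Form $C$ and $F$ from all of them, so that $C$ is a disjoint union of projective lines. Write $[x]$ for the class of $F_x$, and extend this notation linearly to divisors.

Let $\Sigma\subset C$ be a finite set that meets every line and contains all non-ordinary points. Let $\cS$ be the set of stable representations of dimension vector at most $\dd$ other than the $F_x$ with $x\notin\Sigma$. This set is finite. For $x\in\Sigma$, the class $a_x:=[x]$ lies in $\NN^\cS$. These data define multiplicity varieties $X(m,b)$.

Choose $\eta_i$, $\Pi_i$ and $f_p$ as in Proposition \ref{prop:points}. Then $\Pi_i$ avoids $\Sigma$. For every stable $S$ of dimension vector at most $\dd$, the matrix $S(f_p)$ is square, and it is invertible unless $S\simeq F_p$. We will use the semi-invariants $\det M(f_p)$ as coordinates, as was done for gentle algebras in \cite{CC}.

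\begin{prop}\label{prop:structure}
The variety $\M$ is isomorphic to a finite disjoint union of varieties $X(m,b)$, by maps of the form $D\mapsto[D]-b$.
\end{prop}

\begin{proof}
For $p,q\in\Pi_i$ put $c_{p,q}(M)=\det M(f_p)/\det M(f_q)$. We apply this to semistable $M$ whose factors have dimension vectors at most $\dd$ and differ from $F_q$. It is the product of its values on the factors, so it depends only on the class of $M$. The rational function $x\mapsto c_{p,q}(F_x)$ has divisor $p-q$. It is therefore constant on $C_j$ for $j\ne i$, and a constant multiple of $(t(x)-t(p))/(t(x)-t(q))$ on $C_i$, for a general coordinate $t$.

Let $\Div^0$ be the group of divisors of multidegree zero. Each $D'\in\Div^0$ is the divisor of a tuple $(\varphi_1,\dots,\varphi_n)$ of rational functions. If $D'(q)=0$ and $D'(p)\ge0$, the preceding description gives
\begin{equation}\label{eq:recip}
\prod_xc_{p,q}(F_x)^{D'(x)}=\varphi_i(p)/\varphi_i(q).
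\end{equation}
If $[D']=0$, the left side equals $1$ for all $p,q\in\Pi_i$ outside the support of $D'$. Then every $\varphi_i$ is constant, so $D'=0$. Thus \emph{$D'\mapsto[D']$ is injective on $\Div^0$}.

Call two points of $\M$ equivalent if they differ by $[D']$ for some $D'\in\Div^0$. Replacing each summand $F_x$ with $x\notin\Sigma$ by the class of a point of $\Sigma$ on the same line, we see that every point is equivalent to one in $\NN^\cS$. So there are finitely many equivalence classes. Fix one of them, $\Lambda$, and a point $N\in\Lambda\cap\NN^\cS$.

Each point of $\Lambda$ is $N+[D']$ for a unique $D'\in\Div^0$. Outside $\Sigma$, the divisor $D'$ is effective of bounded degree. So its restriction $D'|_\Sigma$ has finitely many possible multidegrees. It also has finitely many possible classes, because $N+[D'|_\Sigma]$ lies in $\NN^\cS$ and has dimension vector at most $\dd$. By injectivity, there are finitely many possible $D'|_\Sigma$. We can therefore choose an effective divisor $B$, supported on $\Sigma$, with $B+D'\ge0$ for all these $D'$. Put $m=\deg B$ and $b=[B]-N$. For an effective $D$ of multidegree $m$, the class $[D]-b$ is non-negative exactly when $a(D)\ge b$. Hence
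\[
\sigma\colon X(m,b)\to\Lambda,\qquad D\mapsto[D]-b=N+[D-B],
\]
is a bijection.

Let $E$ be admissible. As $D$ runs through $Y_E$, the modules $H^0(F\otimes\OO_{D-E})$ form a family of semistable representations of class $[D-E]$. Adding a fixed representation of class $a(E)-b$ gives a family that induces $\sigma$ on $Y_E$. By Lemma \ref{lem:local}(b), $\sigma$ is a morphism. In particular, each of the finitely many equivalence classes is closed, and hence also open, in $\M$.

It remains to show that $\sigma^{-1}$ is a morphism. Choose distinct $p_0,\dots,p_{m_i}\in\Pi_i$, and write $D-B$ as the divisor of $(\varphi_1,\dots,\varphi_n)$. Then $\varphi_i\in H^0(C_i,\OO(B))$, and the values $\varphi_i(p_k)$ are homogeneous linear coordinates of $D$ on the factor $\PP^{m_i}$. Represent $N$ by a fixed point of $\rep(A,\dd)$. By \eqref{eq:recip}, every semistable $M\in\rep(A,\dd)$ of class $\sigma(D)$ satisfies
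\[
\bigl(\varphi_i(p_0):\dots:\varphi_i(p_{m_i})\bigr)=\left(\frac{\det M(f_{p_0})}{\det N(f_{p_0})}:\dots:\frac{\det M(f_{p_{m_i}})}{\det N(f_{p_{m_i}})}\right).
\]
The right side is a $\GL(\dd)$-invariant morphism on the preimage of $\Lambda$, so it descends to $\Lambda$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:univ}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Moduli spaces for tame weights are multiplicity varieties by Proposition \ref{prop:structure} and Lemma \ref{lem:local}(c).

Conversely, let $X=X(m,b)$ be any non-empty multiplicity variety. Put $L_i=H^0(C_i,\OO(1))$, and for $x\in C_i$ choose a non-zero $\ell_x\in L_i$ vanishing at $x$. We define an algebra $A$ with vertices $i^+,i^-$ for $1\le i\le n$, and one further vertex for each $s\in\cS$.

For each $x\in\Sigma\cap C_i$, draw a path $\gamma_x$ from $i^+$ to $i^-$ whose interior visits each $s\in\cS$ exactly $a_x(s)$ times. The arrows of these paths are all taken to be distinct. As a vector space, $A$ is the direct sum of the $L_i$ and the span of the vertex idempotents and the proper non-trivial subpaths of the $\gamma_x$. The elements of $L_i$ go from $i^+$ to $i^-$. Consecutive subpaths of one $\gamma_x$ multiply by concatenation, and the full path $\gamma_x$ is set equal to $\ell_x$. All other products of these subpaths and of elements of the $L_i$ are zero.

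Let $\theta(i^\pm)=\pm1$ and $\theta(s)=0$. Then $\Hom(\theta)=\bigoplus_iL_i$. Two general elements of $L_i$ span it, so $\theta$ is tame.

Define a family $F$ on $C_i$ as follows. Place $\OO$ at $i^+$ and $\OO(1)$ at $i^-$. Place one copy of $\OO$ at each interior position of each $\gamma_x$ with $x\in\Sigma\cap C_i$. Let $L_i$ act by multiplication. Each arrow of $\gamma_x$ maps its position to the next by the identity, except the last arrow, which acts by $\ell_x$.

If $x\in\Sigma$, the interior positions of $\gamma_x$ span a submodule of $F_x$, and we let $R_x$ be the quotient. Otherwise let $R_x=F_x$ and $a_x=0$. The module $R_x$ has simple top at $i^+$ and simple socle at $i^-$, so it is stable. Its dimension vector on $\cS$ is $\alpha_i-a_x$, where $\alpha_i=\sum_{y\in\Sigma\cap C_i}a_y$.

We claim that the only stable representations are the $R_x$ and the simple modules $S_s$, $s\in\cS$. Let $e$ be the sum of the idempotents at the vertices $i^\pm$, so that $eAe$ is a product of Kronecker algebras. Let $M$ be stable. If $eM=0$, then $M$ is simple. Otherwise, $M$ has no non-zero submodule or quotient killed by $e$. It is then the quotient of $Ae\otimes_{eAe}eM$ by the largest submodule killed by $e$, and so it is determined by $eM$. Every $eAe$-submodule $U$ of $eM$ equals $e(AU)$, so $eM$ is stable. By the classification of Kronecker modules, $eM\simeq eR_x$ for some $x$. This proves the claim.

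Let $\dd(i^\pm)=m_i$, and let $\dd$ equal $\sum_im_i\alpha_i-b$ on $\cS$. This is non-negative because $X$ is non-empty. By the claim, the points of $\M(A,\dd)^{ss}_\theta$ are the classes
\[
\sum_xD(x)R_x+\sum_{s\in\cS}(a(D)-b)(s)\,S_s,\qquad D\in X.
\]
The resulting bijection $\M(A,\dd)^{ss}_\theta\to X$ is a morphism, because the binary form $\ell\mapsto\det M(\ell)$ on $L_i$ has $\ell_x$ as a root of multiplicity $D(x)$. On $Y_E$, its inverse is induced by the family
\[
H^0(F\otimes\OO_{D-E})\oplus\bigoplus_xR_x^{E(x)}\oplus\bigoplus_sS_s^{(a(E)-b)(s)}.
\]
So the inverse is a morphism by Lemma \ref{lem:local}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Let $\Delta$ have vertices $1,\dots,n$. Take $m=(1,\dots,1)$ and $\Sigma\cap C_i=\{0_i,\infty_i\}$. Impose $\sum_iD(\infty_i)\ge1$, and $\sum_{i\in J}D(0_i)\ge1$ for every non-face $J$ of $\Delta$. In the coordinates $D(\infty_i)$, the space $\Omega(m,b)$ consists of the points of $[0,1]^n$ whose support is a face of $\Delta$ and whose largest coordinate is $1$. It is therefore homeomorphic to $\Delta$. Now apply Theorem \ref{thm:main} and Lemma \ref{lem:nerve}.
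\end{proof}

\subsection{Proof of Theorem \ref{thm:top}}
We return to the data of Section \ref{sec:structure}. The modules constructed below imitate the sections of line bundles on a reducible curve of arithmetic genus at least two. Compare \cite{OS} for the stability of such line bundles, and \cite{AK} for the passage from sheaves to modules.

\begin{prop}\label{prop:count}
If $A$ is $E$-tame, then the data of Section \ref{sec:structure} satisfy \eqref{eq:star}.
\end{prop}

\begin{proof}
Suppose that \eqref{eq:star} fails for $\cS'$. For each $x\in\Sigma$ such that $F_x$ has a factor in $\cS'$, choose such a factor $S_x$. Form a bipartite graph whose vertices are the members of $\cS'$ and the lines containing these points. Each such $x\in C_i$ is an edge joining $C_i$ to $S_x$. By assumption there are more edges than vertices, so the same holds for some connected component $\Gamma$. Let $J$ index the lines of $\Gamma$, and let $\Sigma'$ be its set of edges. We restrict $F$ to the lines in $J$.

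\emph{The modules.} Consecutive steps in Jordan--H\"older filtrations of the $F_x$, $x\in\Sigma'$, define $A$-invariant subsheaves $F^-\subseteq F^+\subseteq F$. They agree with $F$ outside $\Sigma'$, and $F^+/F^-$ has stalk $S_x$ at $x\in\Sigma'$. Twist by a line bundle of large degree, so that all three sheaves are globally generated and have no $H^1$. This does not affect Proposition \ref{prop:points}. Put $V_i^\pm=H^0(C_i,F^\pm)$ and $V^\pm=\bigoplus_{i\in J}V_i^\pm$. Then
\[
V^+/V^-=\bigoplus_{x\in\Sigma'}S_x=\bigoplus_{S\in\Gamma}S\otimes K^{\Sigma'_S},
\]
where $\Sigma'_S$ is the set of edges at $S$. For $\lambda\in(K^*)^{\Sigma'}$, let $V_\lambda\subseteq V^+$ be the preimage of $\bigoplus_SS\otimes K(\lambda_x)_{x\in\Sigma'_S}$. The $V_\lambda$ form a family over this torus.

Let $i\in J$ and $p\in\Pi_i$, and let $U$ be a submodule of $V^+$. The sheaf map $F(f_p)$ is injective, hence so is $U(f_p)$. By \eqref{eq:kercoker} and Proposition \ref{prop:points}(c),
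\begin{equation}\label{eq:rank}
-\eta_i(U)=\dim\Hom_A(U,T_{f_p})\ge\dim\Hom_A(U,F_p).
\end{equation}
Thus $\eta_i(U)\le0$. If $U$ has non-zero projection to $V_i^+$, then evaluation at some $p\in\Pi_i$ is non-zero on $U$, and so $\eta_i(U)\le-1$.

The cokernel of $F(f_p)$ has length one and $H^1(F)=0$, so $\eta_i(H^0(F))=-1$. The module $H^0(F)/V_\lambda$ is filtered by members of $\cS$, on which $\eta_i$ vanishes. Hence $\eta_i(V_\lambda)=-1$.

\emph{Stability.} Define a rational weight by
\[
\psi(U)=\dim_KU+\sum_{i\in J}\beta_i\,\eta_i(U),\qquad\beta_i=\dim_KV_i^-+\sum_{x\in\Sigma'\cap C_i}\frac{\dim_KS_x}{|\Sigma'_{S_x}|}.
\]
Then $\psi(V_\lambda)=0$. Let $U\subseteq V_\lambda$ be a non-zero submodule, and let $J'$ be the set of $i$ for which $U$ has non-zero projection to $V_i^+$. Then $U$ is contained in $U'=V_\lambda\cap\bigoplus_{i\in J'}V_i^+$. Since all $\lambda_x$ are non-zero,
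\[
\dim_KU'=\sum_{i\in J'}\dim_KV_i^-+\sum_S\dim_KS,
\]
where the last sum runs over the $S\in\Gamma$ all of whose neighbours lie in $J'$. Therefore
\[
\psi(U)\le\dim_KU-\sum_{i\in J'}\beta_i\le\dim_KU'-\sum_{i\in J'}\beta_i\le0.
\]
Equality forces $U=U'$ and, as $\Gamma$ is connected, $J'=J$. So every $V_\lambda$ is $\psi$-stable.

\emph{Parameters.} Let $g\colon V_\lambda\to V_{\lambda'}$ be an isomorphism, and let $G_i$ be the generic fibre of $F$ on $C_i$. By semicontinuity and \eqref{eq:rank}, the space $\Hom_A(V_\lambda,G_i)$ has dimension at most one over $K(C_i)$. So $g$ acts on the $i$-th coordinate as multiplication by a rational function $g_i$. The projections of $V_\lambda$ and $V_{\lambda'}$ to $V_i^+$ both generate $F^+|_{C_i}$, since they contain $V_i^-$ and map onto each $S_x$ with $x\in\Sigma'\cap C_i$. Hence $g_iF^+=F^+$ on $C_i$, and $g_i\in K^*$.

It follows that $\lambda'_x=g_ih_{S_x}\lambda_x$ for $x\in\Sigma'\cap C_i$, with suitable $h_S\in K^*$. Rescaling all $g_i$ by one scalar and all $h_S$ by its inverse does not change $\lambda'$. So, if $\Gamma$ has $v$ vertices, the fibres of the morphism from $(K^*)^{\Sigma'}$ to the $\psi$-stable locus have dimension at most $v-1$. Its image has dimension at least $|\Sigma'|-v+1\ge2$. This contradicts Corollary \ref{cor:dim}, applied to an integral multiple of $\psi$.
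\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
By Proposition \ref{prop:structure}, $\M$ is a disjoint union of varieties $X(m,b)$. By Propositions \ref{prop:count} and \ref{prop:contract}, all the complexes $\cN(m-w,b)$ have contractible components. Lemma \ref{lem:nerve} now gives (a) and simple connectedness. It also shows that $X(m,b)$ has no odd cohomology, and that $H^{2j}(X(m,b),\ZZ)$ is free of rank $\sum_{|w|=j}|\pi_0(X(m-w,b))|$.

Fix points $x_i\in C_i\setminus\Sigma$. Adding the summand $\bigoplus_iF_{x_i}^{w_i}$ defines an injective morphism
\[
\M\bigl(A,\dd-\textstyle\sum_iw_i\delta_i\bigr)^{ss}_\theta\to\M.
\]
It is proper, so it is a homeomorphism onto its image. This image meets $X(m,b)$ in the set of $D\ge\sum_iw_ix_i$, which is isomorphic to $X(m-w,b)$. Summing over the pieces of $\M$ gives the formula for the ranks.
\end{proof}

We close with wild algebras to which Theorem \ref{thm:top} applies.

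\begin{ex}\label{ex:ADE}
Any algebra with $\dim\rep(A,\ee)\le\dim\GL(\ee)$ for all $\ee$ is $E$-tame. Indeed, suppose that $\theta$ is not tame. Then for every pair $f,f'\in\Hom(\theta)$, some non-zero module $M$ is both a quotient of $X_{f'}$ and a submodule of $T_f$. There are finitely many possible dimension vectors $\ee$ of $M$. Consider the tuples consisting of $M\in\rep(A,\ee)$, a pair $(f,f')$, a surjection $X_{f'}\to M$ and an injection $M\to T_f$. By the count in Lemma \ref{lem:inc} and its dual, they form a variety of dimension at most
\[
\dim\rep(A,\ee)+\bigl(\dim\Hom(\theta)+\theta(M)\bigr)+\bigl(\dim\Hom(\theta)-\theta(M)\bigr).
\]
The group $\GL(\ee)\times K^*$ acts freely on the tuples over a given pair, where $K^*$ rescales the injection. So these pairs are not dense in $\Hom(\theta)^2$, a contradiction.

Now let $K=\CC$. Take a Euclidean quiver without loops, with minimal imaginary root $\delta$. Let $A$ be its preprojective algebra modulo the paths of length $\sum_v\delta(v)$. Lusztig's variety of nilpotent representations has the same dimension as the representation space of the quiver \cite[Theorem 12.3]{Lu}, and this is at most $\dim\GL(\ee)$. So $A$ is $E$-tame. In type $\widetilde E_8$, for instance, it is wild, since it has the preprojective algebra of type $A_6$ as a quotient.

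For generic $\theta$ with $\theta(\delta)=0$, the space $\M(A,\delta)^{ss}_\theta$ is the reduced exceptional fibre of the minimal resolution of a Kleinian singularity \cite{CS}. Thus every $ADE$ tree of projective lines is a moduli space of an $E$-tame algebra. In types $D$ and $E$, one line meets the others in three distinct points.
\end{ex}

\end{document}
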